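\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\DeclareMathOperator{\cw}{cw}
\newcommand{\CC}{{\cal C}}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1. }{\em #2}\\}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title{A Short Proof of the Clique-Width Dichotomy for
$(H,\overline{H})$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Blanch\'e, Dabrowski, Johnson, Lozin, Paulusma and Zamaraev determined the
graphs~$H$ for which $(H,\overline{H})$-free graphs have bounded clique-width.
Almost all of their proof is a case analysis for $H=2P_1+P_3$.
We replace this analysis by a short elementary argument.
If neither a graph in the class nor its complement has an induced matching with
five edges, then boundedly many vertex deletions and complementations reduce its
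maximum degree to at most~$2$.
Otherwise, up to taking the complement, one bipartite complementation reduces
the problem to the previous case.
We then derive the full dichotomy, as well as its extension in which
self-complementary graphs are also forbidden.
\end{abstract}

\section{Introduction}\label{s-intro}

A bound on the clique-width of a graph class yields polynomial-time algorithms
on that class for many hard problems, among them
{\sc Colouring}~\cite{CMR00,KR03}.
For this reason, much effort has gone into deciding which hereditary classes
admit such a bound; see the survey~\cite{DJP19}.
With one forbidden induced subgraph~$H$, a bound exists exactly when~$H$ is an
induced subgraph of~$P_4$.
With two, the picture is far more intricate~\cite{DP16}, and proofs of
boundedness are often long.
We are concerned with the following case.

\smallskip
\noindent
{\it When does forbidding a graph and its complement bound the clique-width,
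and why?}

\smallskip
\noindent
Ramsey's Theorem gives a bound for $H=sP_1$.
Brandst\"adt and Mahfud~\cite{BM02} obtained one for $H=K_{1,3}$, and
Brandst\"adt, Le and Mosca~\cite{BLM04} obtained one for $H=P_1+P_4$.
Together with the negative results of~\cite{BELL06,DGP14,LR06,MR99}, this left
only $H=2P_1+P_3$, up to complementation.
Blanch\'e, Dabrowski, Johnson, Lozin, Paulusma and Zamaraev~\cite{B+} resolved
that case and so arrived at their main theorem.

\begin{theorem}[\cite{B+}]\label{t-main}
The $(H,\overline{H})$-free graphs have bounded clique-width exactly when one of
$K_{1,3}$, $P_1+P_4$, $2P_1+P_3$ and $sP_1$ $(s\geq 1)$ contains~$H$
or~$\overline{H}$ as an induced subgraph.
\end{theorem}

The part of Theorem~\ref{t-main} that was new in~\cite{B+} is the following.

\begin{theorem}[\cite{B+}]\label{t-core}
There is a constant that bounds the clique-width of every
$(2P_1+P_3,\overline{2P_1+P_3})$-free graph.
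\end{theorem}

The only earlier proof of Theorem~\ref{t-core} that we know of is the original
one.\footnote{Our description of~\cite{B+}, including lemma numbers, follows the
arXiv version of May 2017.}
It deals with graphs containing an induced~$C_5$, and then with those containing
an induced~$C_6$, by sorting the vertices according to their neighbours on the
cycle and studying how the resulting sets interact.
The remaining graphs are handled using modular decomposition and the
$\chi$-boundedness of $P_7$-free graphs.
Altogether this takes more than sixty claims.

\runin{Our Contribution.}
In Section~\ref{s-core} we prove Theorem~\ref{t-core} from three lemmas, with
four claims in total.
We need no analysis of the possible neighbourhoods on a cycle, no modular
decomposition and no $\chi$-boundedness.
The main point is to divide the class according to whether~$5P_2$ occurs in the
graph or its complement.
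If it does not, the graph is covered by boundedly many cliques and independent
sets, and a single local argument applies however many of these there are.
If it does, then the vertices outside a maximal disjoint union of cliques
containing the~$5P_2$ are independent, which reduces the problem to split graphs
in the class.

We deduce Theorem~\ref{t-main} in Section~\ref{s-main}.
No result of~\cite{B+} is assumed.
The results we do quote are stated in Section~\ref{s-prelim}.
They are standard tools, except for the bound for $H=P_1+P_4$.
That bound is also quoted in~\cite{B+}, and it plays no role in
Theorem~\ref{t-core}.
Blanch\'e et al.\ strengthened Theorem~\ref{t-main} as follows, and in
Section~\ref{s-self} we recover this too, mainly by counting edges.

\begin{theorem}[\cite{B+}]\label{t-self}
Suppose that each graph in a set~${\cal F}$ is self-complementary, has at least
five vertices and is not the bull.
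Then Theorem~\ref{t-main} remains true for
$(\{H,\overline{H}\}\cup{\cal F})$-free graphs.
\end{theorem}

Several ingredients of our proof have appeared before.
Lemma~\ref{l-one} is the first claim in the proof of~\cite[Lemma~8]{B+}.
The idea of producing matchings and co-matchings and complementing them to reach
maximum degree~$2$ comes from~\cite[Lemmas~8--10]{B+}, where it is carried out
for at most three cliques and three independent sets.
Our treatment of~$5P_2$ extends an argument applied to two particular sets at
the end of the proof of~\cite[Lemma~12]{B+}.
Partitions into cliques and independent sets with sparse or dense pairs were
studied by Balogh, Bollob\'as and Weinreich~\cite{BBW05} (see
also~\cite{At17}), and bounded clique covers were used to bound clique-width
in~\cite{DHP19}.
Apart from its constant, Lemma~\ref{l-cover} also follows from results of
Chudnovsky and Seymour~\cite{CS14} and Wagon~\cite{Wa80}.
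Our direct proof uses Wagon's device of sorting vertices by pairs from a fixed
set.

\runin{Structural Consequences.}
The proof builds every $(2P_1+P_3,\overline{2P_1+P_3})$-free graph from paths
and cycles.
It does so in at most two rounds, each consisting of a disjoint union followed
by boundedly many complementations and vertex additions.

\runin{Future Work.}
We have chosen brevity over good constants, and the bound we obtain is very
large.
It would be interesting to find the best constant in Theorem~\ref{t-core}.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple.
We write~$\overline{G}$ for the complement of~$G$, $G[S]$ for the subgraph
induced by~$S$, $G+H$ for a disjoint union and~$sG$ for the disjoint union
of~$s$ copies of~$G$.
As usual, $P_r$, $C_r$ and~$K_r$ are the $r$-vertex path, cycle and complete
graph, and~$K_{1,3}$ is the {\em claw}.
The {\em bull} is a triangle with pendant edges at two of its vertices.
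We say that~$G$ {\em contains}~$H$ if some induced subgraph of~$G$ is isomorphic
to~$H$, and that~$G$ is {\em ${\cal H}$-free} if it contains no member
of~${\cal H}$.
The $P_3$-free graphs are the disjoint unions of complete graphs.

We call a vertex set {\em homogeneous} if it is a clique or an independent set.
The largest sizes of these in~$G$ are~$\omega(G)$ and~$\alpha(G)$, respectively.
A {\em non-neighbour} of~$v$ is a vertex other than~$v$ that is not adjacent
to~$v$.
Two disjoint sets are {\em complete} to each other if all edges between them are
present, and {\em anti-complete} if none is.
They form a {\em sparse pair} if each vertex in either set has at most one
neighbour in the other, and a {\em dense pair} if each has at most one
non-neighbour in the other.

A graph whose vertex set is the union of a clique and an independent set is
{\em split}.

\begin{lemma}[\cite{FH77}]\label{l-split}
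The split graphs are precisely the $(2P_2,C_4,C_5)$-free graphs.
\end{lemma}

A graph isomorphic to its complement is {\em self-complementary}.
If it has~$n$ vertices, then it has $n(n-1)/4$ edges, so $n\notin\{6,7\}$.
For $n=5$ the only examples are~$C_5$ and the bull~\cite{Re63}.

\subsection{Clique-width}

Consider building a graph from single labelled vertices by taking disjoint
unions, adding all edges between two distinct label classes, and giving all
vertices of one label class another label.
The {\em clique-width} $\cw(G)$ is the least number of labels with which~$G$ can
be built.
It is the maximum of the clique-widths of the components of~$G$.
Paths and cycles can be built with four labels, so graphs of maximum degree at
most~$2$ have clique-width at most~$4$.

A {\em subgraph complementation} exchanges edges and non-edges inside one vertex
set, and a {\em bipartite complementation} exchanges them between two disjoint
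sets.
An operation {\em preserves boundedness} of clique-width if, for each fixed~$k$,
the clique-widths of a graph before and after at most~$k$ applications of the
operation are bounded by functions of each other.

\runin{Fact 1.}
Deleting a vertex preserves boundedness of clique-width~\cite{LR04}.

\runin{Fact 2.}
So do subgraph and bipartite complementations~\cite{KLM09}.

\medskip
The next two lemmas are not needed for Theorem~\ref{t-core}.

\begin{lemma}[\cite{BLM04}]\label{l-gem}
The $(P_1+P_4,\overline{P_1+P_4})$-free graphs have bounded clique-width.
\end{lemma}

To form the {\em wall} of height $h\geq 2$, take the vertices $(i,j)$ with
$0\leq i\leq h$ and $0\leq j\leq 2h+1$.
Join $(i,j)$ to $(i,j+1)$ and, if $i+j$ is odd, to $(i+1,j)$, whenever these
exist.
Then remove the two vertices of degree~$1$.
Replacing each edge by a path with~$k$ internal vertices gives a
{\em $k$-subdivided wall}.

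\begin{lemma}[\cite{GW07,LR06}]\label{l-wall}
For each $k\geq 0$, both the $k$-subdivided walls and their line graphs have
unbounded clique-width.
\end{lemma}

The statement for walls is from~\cite{LR06}.
The one for line graphs holds because subdivided walls have unbounded treewidth,
while a graph whose line graph has clique-width~$c$ has treewidth at most
$4c-1$~\cite{GW07}.

\section{The Proof of Theorem~\ref{t-core}}\label{s-core}

Let~$\CC$ be the class of $(2P_1+P_3,\overline{2P_1+P_3})$-free graphs.
It is closed under taking complements and induced subgraphs.
Lemma~\ref{l-one} describes how a vertex can attach to a homogeneous set.
Lemma~\ref{l-cover} partitions each $(5P_2,\overline{5P_2})$-free graph in~$\CC$
into boundedly many homogeneous sets, and Lemma~\ref{l-degree} uses this
partition to bound the clique-width.
We then reduce all other graphs in~$\CC$ to this case.

\begin{lemma}\label{l-one}
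If~$X$ is a homogeneous set in a graph $G\in\CC$, then every vertex of~$G$ has
at most one neighbour or at most one non-neighbour in~$X$.
\end{lemma}

\begin{proof}
A vertex together with two neighbours and two non-neighbours in~$X$ would induce
$2P_1+P_3$ if~$X$ is independent, and $\overline{2P_1+P_3}$ if~$X$ is a
clique.\qed
\end{proof}

\begin{lemma}\label{l-cover}
The vertices of a $(5P_2,\overline{5P_2})$-free graph $G\in\CC$ can be
partitioned into at most~$55$ homogeneous sets.
\end{lemma}

\begin{proof}
We may assume that~$G$ is not split.
By Lemma~\ref{l-split}, some set~$S$ of at most five vertices induces a graph
that is not split.
Every vertex $v\notin S$ has two adjacent neighbours or two non-adjacent
non-neighbours in~$S$, as otherwise its neighbours and non-neighbours would
divide~$S$ into an independent set and a clique.
Assign~$v$ to one such pair, and let~$U_{st}$ be the set of vertices assigned to
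the pair $\{s,t\}$.

If~$s$ and~$t$ are non-adjacent, then~$U_{st}$ is anti-complete to $\{s,t\}$.
Hence $G[U_{st}]$ is $P_3$-free, so its components are complete.
Since~$G$ is $5P_2$-free, at most four of them have an edge.
Thus~$U_{st}$ is the union of at most four cliques and one independent set.
If~$s$ and~$t$ are adjacent, the same argument applies in~$\overline{G}$.
Taking the vertices of~$S$ as singletons, we obtain at most
$5\binom{5}{2}+5=55$ homogeneous sets.\qed
\end{proof}

\begin{lemma}\label{l-degree}
Every $(5P_2,\overline{5P_2})$-free graph $G\in\CC$ can be turned into a graph
of maximum degree at most~$2$ by a bounded number of vertex deletions, subgraph
complementations and bipartite complementations.
In particular, these graphs have bounded clique-width.
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_r$, with $r\leq 55$, be the sets given by Lemma~\ref{l-cover}.
The {\em type} of a vertex~$v$ consists of the index~$i$ with $v\in V_i$ and the
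set of indices~$j$ such that~$v$ has at most one neighbour in~$V_j$.
Grouping the vertices by type gives at most $p=55\cdot 2^{55}$ homogeneous sets,
which we call {\em parts}.
Delete all parts with at most two vertices.

Let~$X$ and~$Y$ be distinct remaining parts.
By Lemma~\ref{l-one} and the definition of type, either every vertex of~$X$ has
at most one neighbour in~$Y$, or every vertex of~$X$ has at most one
non-neighbour in~$Y$.
The same holds with~$X$ and~$Y$ exchanged.
If the first alternative held in one direction and the second in the other, then
counting the edges and non-edges between~$X$ and~$Y$ would give
$|X||Y|\leq |X|+|Y|$.
This is false, as $|X|,|Y|\geq 3$.
So the pair $X,Y$ is sparse or dense, and not both.

The edges between two independent parts that form a sparse pair are an induced
matching, so there are at most four of them.
Likewise, there are at most four non-edges between two clique parts that form a
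dense pair.
Delete the ends of all these edges and non-edges, and then delete every part
that has at most four vertices left.
In total we have deleted at most $8\binom{p}{2}+4p$ vertices.
From now on~$G$ denotes the remaining graph.
It has the following properties.
\begin{enumerate}[(a)]
\item Each part is homogeneous and has at least five vertices.
\item Each pair of parts is either sparse or dense.
\item Two independent parts forming a sparse pair are anti-complete, and two
clique parts forming a dense pair are complete.
\end{enumerate}

Apply a subgraph complementation to each clique part and a bipartite
complementation to each dense pair, and call the result~$D$.
We show that~$D$ has maximum degree at most~$2$, using only (a)--(c) and the
fact that $G\in\CC$.
Replacing~$G$ by~$\overline{G}$, with the same parts, preserves these properties
and does not change~$D$.
It exchanges cliques with independent sets and sparse pairs with dense pairs.

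In~$D$, all parts are independent and all pairs are sparse.
So any vertex is equal or adjacent in~$D$ to at most one vertex of a given part.
By~(a), once at most four vertices have been chosen, each part has a {\em fresh}
vertex, meaning one that is neither equal nor adjacent in~$D$ to any of them.
Note also that~$G$ and~$D$ have the same edges between two parts that form a
sparse pair in~$G$.
Below, the words clique, independent, sparse and dense refer to~$G$.

\clm{1}{If~$D$ has an edge between parts~$X$ and~$Y$, then they are two cliques
forming a sparse pair or two independent sets forming a dense pair.}
Let~$xy$ be such an edge, with $x\in X$ and $y\in Y$.
By passing to~$\overline{G}$ if necessary, we may assume that the pair is
sparse, so $xy\in E(G)$.
By~(c), one of the two parts, say~$X$, is a clique.
Suppose that~$Y$ is independent.
Starting from~$x$ and~$y$, choose fresh vertices $x'\in X$, $y'\in Y$ and
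$y''\in Y$ in turn.
These five vertices induce a $2P_1+P_3$ in~$G$, with path $x'xy$.
Hence~$Y$ is a clique, and Claim~1 holds.

\clm{2}{No vertex has three neighbours in~$D$.}
Suppose that~$x$ has neighbours $y,z,w$ in~$D$.
The parts $X,Y,Z,W$ containing $x,y,z,w$, respectively, are distinct.
By passing to~$\overline{G}$ if necessary, we may assume that~$X$ is a clique.
By Claim~1, each of $Y,Z,W$ is a clique that forms a sparse pair with~$X$.
If two of $Y,Z,W$ formed a dense pair, then by~(c) their union would be a
clique.
In~$G$, the vertex~$x$ would have two neighbours and at least eight
non-neighbours in this clique, contrary to Lemma~\ref{l-one}.
So all pairs among $X,Y,Z,W$ are sparse.
Starting from~$x$ and~$y$, choose fresh vertices $x'\in X$, $z'\in Z$ and
$w'\in W$ in turn.
These five vertices induce a $2P_1+P_3$ in~$G$, again with path $x'xy$.
This contradiction proves Claim~2.

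\medskip
\noindent
Thus $\cw(D)\leq 4$, and Facts~1 and~2 bound the clique-width of the original
graph.\qed
\end{proof}

It remains to handle the graphs that contain~$5P_2$ or its complement.

\runin{Theorem~\ref{t-core} (restated).}
{\it There is a constant that bounds the clique-width of every
$(2P_1+P_3,\overline{2P_1+P_3})$-free graph.}

\begin{proof}
Let $G\in\CC$.
By Lemma~\ref{l-degree} and Fact~2, we may assume that~$G$ contains~$5P_2$.
Extend the vertex set of this~$5P_2$ to a maximal set~$A$ such that~$G[A]$ is
$P_3$-free, and let $B=V(G)\setminus A$.
The components of~$G[A]$ are cliques $A_1,\ldots,A_m$, where $m\geq 5$.
We number them so that each of $A_1,\ldots,A_5$ has at least two vertices.

\clm{1}{Each $b\in B$ has non-neighbours in at most one of $A_1,\ldots,A_m$.}
By maximality, $G[A\cup\{b\}]$ contains a~$P_3$.
If~$b$ had no neighbour in two of the cliques, then they would be components of
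$G[A\cup\{b\}]$, and a vertex from each would extend the~$P_3$ to a $2P_1+P_3$.
So~$b$ has neighbours in all but at most one of the cliques.
Now suppose that~$b$ has non-neighbours in two cliques.
As $m\geq 5$, it has neighbours in two others.
These four vertices form an independent set, which contradicts
Lemma~\ref{l-one}.

\clm{2}{The set~$B$ is independent.}
Suppose that $b,b'\in B$ are adjacent.
By Claim~1, at least three of $A_1,\ldots,A_5$ are complete to $\{b,b'\}$.
Take two vertices from one of these cliques and one vertex from another.
Together with~$b$ and~$b'$ they induce $\overline{2P_1+P_3}$, a contradiction.

\medskip
\noindent
Let~$G'$ be obtained from~$G$ by a bipartite complementation between~$A$
and~$B$.
By Claims~1 and~2, each vertex of~$B$ has all of its $G'$-neighbours in a single
clique~$A_i$.
So the vertex set~$K$ of any component of~$G'$ lies in $A_i\cup B$ for some~$i$.
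Then~$G[K]$ is split, so it is $(5P_2,\overline{5P_2})$-free, and
Lemma~\ref{l-degree} bounds its clique-width.
Since~$G'[K]$ differs from~$G[K]$ by one bipartite complementation, Fact~2
bounds the clique-width of every component of~$G'$, and hence that of~$G'$.
One more application of Fact~2 bounds the clique-width of~$G$.\qed
\end{proof}

\section{Four Classes of Unbounded Clique-Width and the Proof of
Theorem~\ref{t-main}}\label{s-main}

For the negative half of Theorem~\ref{t-main} we use variants of the
constructions in~\cite{B+,BELL06,LR06}, all made from the same subdivided wall.

Fix an odd integer $k\geq 11$, and let~$W$ be a $k$-subdivided wall.
Then~$W$ has maximum degree~$3$ and no cycle of length at most~$k$.
As~$k$ is odd, $W$ has a bipartition $(A,B)$ with all vertices of the original
wall in~$A$, so every vertex of~$B$ has degree~$2$.
Form a set $R\subseteq B$ by choosing one neighbour of each vertex of
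degree~$3$.
Distinct vertices of~$R$ are at distance at least $k-1\geq 10$ in~$W$.
We define four graphs:
\begin{itemize}
\item $W_1$ is~$W$ itself;
\item $W_2$ is the line graph of~$W$;
\item $W_3$ is obtained from~$W$ by making~$A$ a clique;
\item $W_4$ is obtained from~$W$ by making each of $A$, $R$ and $B\setminus R$ a
clique.
\end{itemize}
Let~${\cal W}_i$ be the class of graphs~$W_i$ as~$W$ ranges over the
$k$-subdivided walls.
By Lemma~\ref{l-wall} and Fact~2, all four classes have unbounded clique-width.

\begin{lemma}\label{l-four}
The graph~$W_2$ is $(K_{1,3},K_4,\overline{2P_1+P_2})$-free, $W_3$ is split,
and~$W_4$ is $(4P_1,\overline{3P_1+P_2})$-free.
\end{lemma}

\begin{proof}
As~$W$ is triangle-free and has maximum degree~$3$, the graph induced by any
neighbourhood in~$W_2$ is an induced subgraph of~$2P_2$.
It therefore contains none of $3P_1$, $K_3$ and~$P_3$, which gives the first
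statement.
The second is immediate.

The graph~$W_4$ is covered by three cliques, so it is $4P_1$-free.
We show that every~$K_4$ lies within one of these cliques.
It cannot meet all three, as~$R$ is anti-complete to $B\setminus R$.
It cannot have three vertices in one and one in another, as each vertex has at
most two neighbours in each of the cliques not containing it.
It cannot have two vertices in each of two cliques, as~$W$ has no $4$-cycle.
Now $\overline{3P_1+P_2}$ is the union of two copies of~$K_4$ sharing a
triangle.
A copy of it would thus lie within one clique, which is impossible.\qed
\end{proof}

\runin{Theorem~\ref{t-main} (restated).}
{\it The $(H,\overline{H})$-free graphs have bounded clique-width exactly when
one of $K_{1,3}$, $P_1+P_4$, $2P_1+P_3$ and $sP_1$ $(s\geq 1)$ contains~$H$
or~$\overline{H}$ as an induced subgraph.}

\begin{proof}
To show that the condition is sufficient, we may assume that~$H$ is one of the
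listed graphs.
For $2P_1+P_3$ we use Theorem~\ref{t-core}, and for $P_1+P_4$ we use
Lemma~\ref{l-gem}.
For~$sP_1$, Ramsey's Theorem bounds the number of vertices.
Now let~$G$ be $(K_{1,3},\overline{K_{1,3}})$-free.
By Ramsey's Theorem and Fact~2, we may assume that~$G$ has an independent
set~$I$ of size~$7$.
Each vertex is equal or adjacent to at most two vertices of~$I$.
So any triangle would form a $K_3+P_1=\overline{K_{1,3}}$ with some vertex
of~$I$.
Hence~$G$ has neither a triangle nor a claw, and its maximum degree is at
most~$2$.

Conversely, suppose that the $(H,\overline{H})$-free graphs have bounded
clique-width.
Take an odd $k\geq\max\{11,|V(H)|\}$.
Each class~${\cal W}_i$ has a member that contains~$H$ or~$\overline{H}$.
From~${\cal W}_1$ we see that~$H$ or~$\overline{H}$ is a forest, and by symmetry
we may assume that~$H$ is.
We now apply Lemma~\ref{l-four}.
From~${\cal W}_3$ we see that~$H$ is split, so it is $2P_2$-free.
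From~${\cal W}_4$ we see that~$H$ is $(3P_1+P_2)$-free, since $3P_1+P_2$
contains~$4P_1$.

Suppose that~$H$ contains a claw.
Then it must be~$\overline{H}$ that occurs in~${\cal W}_2$, so~$H$ is
$(4P_1,2P_1+P_2)$-free.
As~$H$ is a forest, a vertex outside the claw would be adjacent to at most one
of its three leaves, and would induce $4P_1$ or $2P_1+P_2$ with them.
Hence $H=K_{1,3}$.

Otherwise~$H$ is a disjoint union of paths.
Being $2P_2$-free, it is edgeless or of the form $sP_1+P_t$ with $s\geq 0$ and
$2\leq t\leq 4$.
In the latter case, the absence of $3P_1+P_2$ gives $s\leq 2$, and $s\leq 1$ if
$t=4$.
So~$H$ is contained in $2P_1+P_3$ or in $P_1+P_4$.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-self}}\label{s-self}

It suffices to check that the graphs of Section~\ref{s-main} already avoid the
additional forbidden graphs.
Case~1 below repeats the argument of~\cite[Lemma~7]{B+}.

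\begin{lemma}\label{l-self}
None of $W_1,\ldots,W_4$ contains~$C_5$ or a self-complementary graph on at
least eight vertices.
\end{lemma}

\begin{proof}
Suppose that~$X$ is such an induced subgraph of~$W_i$, and let $n=|V(X)|$.
Since~$X$ is self-complementary, $\alpha(X)=\omega(X)$.

\runin{Case 1.} {\em $i\in\{1,2\}$.}\\
Both~$W$ and its line graph are $(C_4,C_5,K_4)$-free.
Hence $n\geq 8$, and~$X$ is also $(2P_2,4P_1)$-free.
By Lemma~\ref{l-split}, $X$ is split, so $n\leq\omega(X)+\alpha(X)\leq 6$, a
contradiction.

\runin{Case 2.} {\em $i=3$.}\\
Here~$X$ is split, so $n\geq 8$.
With $q=|V(X)\cap B|$, we have $n-q\leq\omega(X)=\alpha(X)\leq q+1$, so
$q\geq 4$.
Choose four vertices of $V(X)\cap B$.
They have degree at most~$2$, so by self-complementarity~$X$ also has four
vertices with at most two non-neighbours each.
The latter have degree at least~$5$, so they lie in~$A$, and each is adjacent to
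at least two of the former.
These eight vertices span at least eight edges of~$W$.
Thus~$W$ has a cycle of length at most~$8$, a contradiction.

\runin{Case 3.} {\em $i=4$.}\\
Removing the clique~$A$ from~$W_4$ leaves a $P_3$-free graph, whereas removing a
clique from~$C_5$ never does.
So $n\geq 8$.
As $\omega(X)=\alpha(X)\leq 3$, the sets $A$, $R$ and $B\setminus R$ meet~$V(X)$
in $3,3,3$ or, in some order, $3,3,2$ vertices.
Accordingly, $X$ has~$18$ or~$14$ edges, of which~$9$ or~$7$ lie within these
sets.
In both cases $W[V(X)]$ has at least $n-1$ edges.
However, $W[V(X)]$ is a forest, as $n\leq 9$.
It is also disconnected, as it has two vertices of~$R$ and these are at distance
at least~$10$ in~$W$.
So it has at most $n-2$ edges, a contradiction.\qed
\end{proof}

\runin{Theorem~\ref{t-self} (restated).}
{\it Suppose that each graph in a set~${\cal F}$ is self-complementary, has at
least five vertices and is not the bull.
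Then Theorem~\ref{t-main} remains true for
$(\{H,\overline{H}\}\cup{\cal F})$-free graphs.}

\begin{proof}
Boundedness passes to subclasses.
For the converse, each member of~${\cal F}$ is~$C_5$ or has at least eight
vertices, so all graphs in ${\cal W}_1,\ldots,{\cal W}_4$ are ${\cal F}$-free by
Lemma~\ref{l-self}.
If the $(\{H,\overline{H}\}\cup{\cal F})$-free graphs have bounded clique-width,
then each~${\cal W}_i$ therefore has a member containing~$H$ or~$\overline{H}$.
This is all that the proof of Theorem~\ref{t-main} used to determine~$H$.\qed
\end{proof}

\end{document}
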